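\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Optimal $T$-Count for Quantum Circuit Encoding of Object Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum algorithms for ray casting rely on a circuit that takes the index of a primitive and outputs its parameters.
On a fault-tolerant computer, the main costs of this lookup are its $T$ gates and its qubits.
We consider $N$ primitives with $w$ parameter bits each and $q=o(\sqrt{Nw})$ qubits in total.
We show that every table can be encoded exactly with $(1+o(1))Nw/q$ $T$ gates, using no measurements and only $\lceil 2\log_2 q\rceil$ initialized auxiliary qubits.
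This halves the best published leading term for borrowed workspace.
We also prove that almost every table requires $(1-o(1))Nw/q$ $T$ gates in any measurement-free Clifford+$T$ circuit with $o(q)$ initialized auxiliary qubits, which doubles the known counting bound.
Together, the two results determine the leading constant of the $T$-count in this setting.
\end{abstract}

\begin{IEEEkeywords}
Quantum computing, ray casting, table lookup, $T$-count
\end{IEEEkeywords}

\section{Introduction}

Grover's search algorithm \cite{Grover} has led to proposals for quantum computing in many fields, including computer graphics.
Alves \textit{et al.} \cite{Alves} and Santos \textit{et al.} \cite{Santos} applied it to ray casting, where the task is to find the primitive that a given ray hits.
Each step of the search calls a circuit that maps the index of a primitive to its parameters.

Lee \textit{et al.} \cite{Lee} reduced the size of this circuit by writing each parameter bit as a sum of products (SOP) and minimizing it with the Quine-McCluskey algorithm and Petrick's method.
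This was effective for small scenes, but it does not help in the worst case.
For example, a bit that equals the parity of the index still needs $N/2$ products for $N$ primitives, and each product takes an auxiliary qubit.

The same task has been studied as quantum table lookup.
Nie and Zi \cite{NieZi} obtained nearly optimal size and depth.
Most other studies count non-Clifford gates, which are the expensive gates under error correction.
The unary iteration of Babbush \textit{et al.} \cite{Babbush} uses about $4N$ $T$ gates.
Low \textit{et al.} \cite{Low} and Berry \textit{et al.} \cite{Berry} lowered this count with borrowed qubits, which start in an unknown state and must be restored.
For $w$-bit entries and about $q$ borrowed qubits, their leading term is $8Nw/q$.
Motlagh and Pocrnic \cite{MP} reduced the constant $8$ to $4(1+1/w)$, and Motlagh \cite{Motlagh} reduced it to $2(1+1/w)$.
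S\"underhauf \cite{Sund} reached $1+4/w$ with a workspace of clean qubits, which start in $\ket0$, and asked whether this advantage can be kept with borrowed qubits.

These studies, however, leave the optimal constant undetermined.
The known lower bound \cite{Low} comes from counting circuits.
Up to Clifford gates, a $T$ gate on $q$ qubits is described by $2q$ bits, so about $Nw/(2q)$ of them are necessary.
For borrowed workspace, the two bounds thus differ by a factor of more than four.

In this study, we improve both bounds and show that the constant for measurement-free circuits with borrowed workspace is $1$.
Our circuit reaches the leading term asked for in \cite{Sund}.
Our lower bound shows that a $T$ gate can contribute only about $q$ bits to a table, although it takes $2q$ bits to describe.

\section{Geometric Setup}
\label{sec:Setup}

Following \cite{Alves,Lee}, a scene is a list of $N=2^n$ axis-aligned rectangles on a $b\times b$ grid, where $b$ is a power of two.
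A rectangle is given by the coordinates $(m_x,M_x,m_y,M_y)$ of its four sides, which take $w=4\log b$ bits.
All logarithms are to base $2$.
A scene is therefore a table $f:\{0,1\}^n\to\{0,1\}^w$.
We treat arbitrary tables with any $w\geq1$ and return to scenes in Section~\ref{sec:Results}.
The operation to be implemented is
\begin{equation}
\label{eq:oracle}
U_f\ket{x}\ket{y}=\ket{x}\ket{y\oplus f(x)}
\quad\text{for all }x,y.
\end{equation}

A circuit acts on $q$ qubits in total.
Besides the $n+w$ qubits in (\ref{eq:oracle}), there are $c$ clean qubits, which start and end in $\ket0$.
Any remaining qubits are borrowed, and we extend $U_f$ to them by the identity.
The gates are $T=\mathrm{diag}(1,\omega)$, where $\omega=e^{\ii\pi/4}$, and the Clifford gates generated by $H$, $S=T^2$, and $CZ$.
There are no measurements.
For given $q$ and $c$, let $\tau(f)$ be the smallest number of $T$ gates in a circuit that implements $U_f$ exactly, up to a global phase.
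Asymptotic statements refer to the qubit-limited regime
\begin{equation}
\label{eq:regime}
q\to\infty,\qquad q^2=o(Nw).
\end{equation}

For a Hermitian Pauli operator $P$, we define
\begin{equation}
T_P=\frac{I+P}{2}+\omega\frac{I-P}{2},\qquad R_P=e^{-\ii\pi P/4}.
\end{equation}
If $P\neq\pm I$, then $T_P$ is a Clifford conjugate of a single $T$ gate.
It can be implemented with $O(q)$ gates in depth $O(\log q)$.
The quarter turn $R_P=\omega^{-1}T_P^2$ is a Clifford gate.

\section{Quantum Circuit Implementation}
\label{sec:Implement}

We first reduce $U_f$ to a sequence of \emph{selectors}.
A selector is an operator $\sum_{a=0}^{M-1}\ket a\bra a\otimes Q_a$, where each $Q_a$ is a Hermitian Pauli operator on $k$ qubits.

Two standard tools are used.
First, a NOT gate with $r$ controls takes $O(r)$ Toffoli gates, and hence $O(r)$ $T$ gates, when one qubit can be borrowed \cite{Barenco}.
Second, unary iteration \cite{Babbush} visits an interval of $\ell$ possible values $j$ of an $r$-qubit register $z$.
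At each step, it provides a flag qubit that holds the truth value $[z=j]$.
It traverses the tree of prefixes of these values, computing one AND on entering a node and erasing it on leaving.
Without measurements, this takes $O(\ell+r)$ $T$ gates and at most $r+1$ clean qubits.

\subsection{Dividing the Table}

Assume (\ref{eq:regime}) and $c=\lceil2\log q\rceil$.
Any further clean qubits can be treated as borrowed.
Fix a power of two $L\geq4$, and let $q$ be large in terms of $L$.
The constants hidden in $O(\cdot)$ will not depend on $L$.
Let $M$ be the power of two with
\begin{equation}
\label{eq:M}
L^2q\leq M<2L^2q.
\end{equation}
Since $w\leq q$, (\ref{eq:regime}) gives $N/q\to\infty$, so $M\leq N$.
Put $D=\min(M,N/M)$.
We split the index as $x=(h,a,z)$, where $a$ takes $M$ values, $z$ takes $D$ values, and $h$ consists of the remaining bits, if any.
We also split the output positions into $\min(L,w)$ groups of size at most $\lceil w/L\rceil$.

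Conjugating the output register by Hadamard gates turns $U_f$ into multiplication by $(-1)^{y\cdot f(x)}$.
We apply this sign in \emph{blocks}, one for each value $\eta$ of $h$ and each group $\mathcal G$.
A block computes the flag $\varphi=[h=\eta]$ into a clean qubit, applies the sign
\begin{equation}
\label{eq:sign}
(-1)^{\varphi\sum_{j\in\mathcal G}y_jf_j(\eta,a,z)},
\end{equation}
and erases the flag.
The product over all blocks is $(-1)^{y\cdot f(x)}$.

The sign (\ref{eq:sign}) involves neither the register $h$ nor the outputs outside $\mathcal G$.
These qubits can therefore be borrowed during the block, in the spirit of \cite{KG}.
Altogether, at least $q-c-2\log M-\lceil q/L\rceil$ qubits are available, and we take $k=\lceil(1-2/L)q\rceil$ of them as the workspace.

\subsection{Loading and Reading a Block}

We store two bits in each workspace qubit by the dense encoding of \cite{Motlagh}.
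For example, $Q=X$ gives $QXQ=X$ and $QZQ=-Z$, and the four choices $Q=I,X,Y,Z$ give all four pairs of signs.

List the pairs $(\zeta,j)$ with $0\leq\zeta<D$ and $j\in\mathcal G$ in lexicographic order.
Cut the list into $\rho=\lceil D|\mathcal G|/(2k)\rceil$ \emph{rounds} of at most $2k$ consecutive pairs.
Within each round, assign to the pairs distinct operators $\sigma_{\zeta,j}\in\{X_1,Z_1,\ldots,X_k,Z_k\}$.
The read operator of round $s$ is the ordered product
\begin{equation}
\mathcal R_s=\prod_{(\zeta,j)\text{ in round }s}\sigma_{\zeta,j}^{\,\varphi\,[z=\zeta]\,y_j}.
\end{equation}
It needs one unary iteration over at most $2k$ values and at most $2k$ triply controlled Pauli gates, so it costs $O(q)$ $T$ gates.

For each $a$, choose a Hermitian Pauli operator $Q_{s,a}$ that anticommutes with the operator $\sigma_{\zeta,j}$ of round $s$ exactly when $f_j(\eta,a,\zeta)=1$.
For fixed basis values of $\varphi$, $a$, $z$, and $(y_j)_{j\in\mathcal G}$, we have $Q_{s,a}\mathcal R_sQ_{s,a}=\pm\mathcal R_s$.
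The sign is the factor of (\ref{eq:sign}) that comes from the pairs $(z,j)$ in round $s$.
Consequently,
\begin{equation}
\label{eq:block}
(\mathcal R_\rho\cdots\mathcal R_1)^\dagger
(Q_{\rho,a}\mathcal R_\rho Q_{\rho,a})\cdots(Q_{1,a}\mathcal R_1Q_{1,a})
\end{equation}
equals (\ref{eq:sign}) times the identity on the workspace.
In particular, $h$ is restored before $\varphi$ is erased.

As in \cite{MP}, we merge each adjacent pair $Q_{s+1,a}Q_{s,a}$ into one operator.
Replacing the merged operators by Hermitian multiples changes (\ref{eq:block}) by a power of $\ii$ that depends only on $a$.
One unary iteration over $a$ removes this phase with $O(M)$ $T$ gates.
The flag $\varphi$ costs $O(n)=O(M)$ $T$ gates.
A block therefore consists of $\rho+1$ selectors and $O(\rho q+M)$ further $T$ gates.

\section{$T$-Count Optimization}
\label{sec:Opt}

Unary iteration implements a selector with about $4M$ $T$ gates when measurements are allowed \cite{Babbush}.
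We reduce this to about $2M$ without measurements.
As in \cite{Sund}, the index controls the direction of a rotation.
Here, the rotations are non-commuting quarter turns of the whole workspace.
They leave behind an unwanted Clifford operator, which is cheap to remove however many turns have produced it.

For example, suppose that we wish to select between $X$ and $Z$, and let $J=R_{-Y}R_X$.
Reversing the first turn gives $R_{-Y}R_X^{-1}=\ii JX$, while reversing the second gives $R_{-Y}^{-1}R_X=\ii JZ$.
In both cases, applying $J^\dagger$ leaves the desired operator.

\begin{lemma}
\label{lem:select}
Let $L\leq M$ be powers of two.
Every selector with $M$ entries on $k\geq1$ qubits can be implemented, up to a global phase, with $2M+O(M/L+Lk)$ $T$ gates and $L+\log M+1$ clean qubits.
\end{lemma}

\begin{IEEEproof}
Let $g$ and $e$ be qubits outside the workspace.
For a Hermitian Pauli operator $P$ on the workspace,
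\begin{equation}
\label{eq:gadget}
T_{Z_eP}\,T_{-Z_gZ_eP}=\omega\exp\!\Big(-\frac{\ii\pi}{8}(I-Z_g)Z_eP\Big).
\end{equation}
Apart from the global phase $\omega$, these two $T$ gates do nothing if $g=0$.
If $g=1$, they apply $R_P$ when $e=0$ and $R_P^{-1}=R_P\cdot\ii P$ when $e=1$.

Write $a=(u,v)$ with $0\leq u<M/L$ and $0\leq v<L$.
For $0\leq l<L$, define Clifford operators $J_{j,l}$ and Hermitian Pauli operators $P_{j,l}$ by $J_{0,l}=I$ and
\begin{equation}
P_{j,l}=J_{j,l}\,Q_{(j,l)}J_{j,l}^\dagger,\qquad
J_{j+1,l}=R_{P_{j,l}}J_{j,l}.
\end{equation}
Let $J_l=J_{M/L,l}$.

First compute the $L$ flags $g_l=[v=l]$ into clean qubits.
Then run a unary iteration over $u$.
At step $j$, where $e=[u=j]$, apply (\ref{eq:gadget}) for every $l$ with $g=g_l$ and $P=P_{j,l}$.
This takes $2M+O(M/L+L)$ $T$ gates.
On the index $(u,v)$, only the turns with $l=v$ act, and only the one with $j=u$ is reversed.
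The workspace therefore receives
\begin{equation}
J_v\,J_{u,v}^\dagger(\ii P_{u,v})J_{u,v}=\ii J_vQ_{(u,v)}.
\end{equation}

It remains to apply $J_l^\dagger$ controlled by $g_l$, for every $l$.
Quarter turns act on Pauli operators as symplectic transvections, and every binary symplectic $2k\times2k$ matrix is a product of at most $4k$ transvections \cite{KS}.
A remaining Pauli factor takes two more turns, because $R_P^2=-\ii P$.
Thus $J_l^\dagger$ is a product of at most $4k+2$ quarter turns and a scalar of the Clifford group, which is a power of $\omega$.
A controlled turn costs two $T$ gates, by (\ref{eq:gadget}) with $Z_e$ omitted.
The controlled scalar costs at most one.
This step and the erasure of the flags $g_l$ take $O(Lk)$ $T$ gates.
\end{IEEEproof}

\begin{proposition}
\label{prop:upper}
Under (\ref{eq:regime}), if $c\geq2\log q$, then every table satisfies $\tau(f)\leq(1+o(1))Nw/q$.
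\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{lem:select} and (\ref{eq:M}), a selector costs $2M+O(M/L)$ $T$ gates.
Since $\rho\leq D|\mathcal G|/(2k)+1$ and $q\leq M/L^2$, a block costs at most
\begin{equation}
\big(1+O(1/L)\big)\frac{MD|\mathcal G|}{k}+O(M).
\end{equation}
Summing over the groups and the $N/(MD)$ values of $\eta$ gives
\begin{equation}
\big(1+O(1/L)\big)\frac{Nw}{q}+O\Big(\frac{N}{D}\min(L,w)\Big).
\end{equation}
If $D=M$, the last term is $O(Nw/(L^2q))$.
If $D=N/M$, it is $O(L^3q)$, which is $o(Nw/q)$ by (\ref{eq:regime}).
At most $L+\log M+O(1)\leq2\log q$ clean qubits are in use at any time.
The claim follows because $L$ can be fixed arbitrarily large.
\end{IEEEproof}

\section{Limit of Optimization}
\label{sec:Limit}

A circuit with $t$ $T$ gates is a walk of length $t$ in a graph of degree less than $4^q$.
Counting all walks gives the bound of \cite{Low}.
However, a circuit for $U_f$ must end in the finite group of lookup operators.
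As in Kesten's work on random walks \cite{Kesten}, the number of such returning walks is controlled by the spectral radius of the graph.
We show that this radius is only $2^{q+o(q)}$ when $c=o(q)$.

\subsection{A Norm Preserved by Clifford Gates}

All gates have entries in the field $K=\mathbb Q(\omega)$.
We use its $2$-adic absolute value $|\cdot|_2$, for which
\begin{equation}
|2|_2=2^{-1},\quad |1+\ii|_2=2^{-1/2},\quad |\omega-1|_2=2^{-1/4}.
\end{equation}
It is multiplicative and invariant under complex conjugation.
It satisfies $|\alpha+\alpha'|_2\leq\max(|\alpha|_2,|\alpha'|_2)$, with equality when the two values differ.
An element with $|\alpha|_2\leq1$ is called \emph{integral}.
Its \emph{residue} is $1$ if $|\alpha|_2=1$ and $0$ otherwise, and taking residues is a ring homomorphism onto $\F$.
Such valuations were used for $T$-count bounds in \cite{GKMR,Beverland}.

Let $\theta=1+\ii$, $v_0=\ket0+\ket1$, and $v_1=\theta\ket1$.
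The $q$-fold tensor products of $v_0$ and $v_1$ form a basis of $K^{2^q}$.
Let $\|\psi\|$ be the largest $2$-adic absolute value of a coordinate of $\psi$ in this basis.
If $\|\psi\|=1$, the residues of the coordinates form a nonzero vector $\bar\psi\in\F^{2^q}$.

This basis generates the Barnes-Wall lattice, whose relation to the Clifford group is well known \cite{NRS,KSch}.
We need only the fact that Clifford gates preserve $\|\cdot\|$.
Indeed,
\begin{equation}
\begin{aligned}
Hv_0&=\sqrt2\,v_0-\omega^{-1}v_1, & Sv_0&=v_0+\ii v_1,\\
Hv_1&=\omega v_0-\sqrt2\,v_1, & Sv_1&=\ii v_1,
\end{aligned}
\end{equation}
and $CZ$ adds $\ii\theta^{j+l}v_1\otimes v_1$ to $v_j\otimes v_l$.
These matrices are integral, so they do not increase the norm.
They have finite order, so they preserve it.

For a Pauli operator $P$ with any phase, let $\Gamma_P=(I-P)/\theta$.
On one qubit,
\begin{equation}
\label{eq:units}
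\begin{aligned}
\Gamma_Zv_0&=-\ii v_1, & \Gamma_Zv_1&=(1-\ii)v_1,\\
\Gamma_Xv_0&=0, & \Gamma_Xv_1&=-v_0+(1-\ii)v_1.
\end{aligned}
\end{equation}
We also have $\Gamma_{\ii I}=-\ii I$ and $\Gamma_{PQ}=\Gamma_P+\Gamma_Q-\theta\Gamma_P\Gamma_Q$.
Hence every $\Gamma_P$ is integral, and the residues satisfy $\gamma_{PQ}=\gamma_P+\gamma_Q$, $\gamma_{\ii I}=I$, and $\gamma_{-P}=\gamma_P$.

We identify Hermitian Pauli operators, up to sign, with vectors $p\in\F^{2q}$, and we write $T_p$ and $\gamma_p$ for either choice of sign.
The symplectic form $\ip pr$ equals $1$ exactly when the two operators anticommute.
Taking residues in $\Gamma_P^2=(1-\ii)\Gamma_P$ and $[\Gamma_P,\Gamma_Q]=[P,Q]/(2\ii)$ gives
\begin{equation}
\label{eq:car}
\gamma_p^2=0,\qquad \gamma_p\gamma_r+\gamma_r\gamma_p=\ip pr I.
\end{equation}

A \emph{plane} is a two-dimensional subspace $A\subseteq\F^{2q}$ on which the form vanishes.
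For a basis $(p,p')$ of $A$, let $\nu_A=\gamma_p\gamma_{p'}$.
This does not depend on the basis, by (\ref{eq:car}) and $\gamma_{p+p'}=\gamma_p+\gamma_{p'}$.
Two planes with bases $(p,p')$ and $(r,r')$ are \emph{opposite} if the pairing between them is nondegenerate, that is,
\begin{equation}
\label{eq:opp}
\ip pr\ip{p'}{r'}+\ip p{r'}\ip{p'}r=1.
\end{equation}

\begin{lemma}
\label{lem:convex}
Let $\|\psi\|=1$.

(a) If $\ip pr=1$, then $\|T_p\psi\|+\|T_r\psi\|>2$.

(b) If $A$ and $B$ are opposite planes with bases $(p,p')$ and $(r,r')$, then
$\|T_pT_{p'}\psi\|+\|T_rT_{r'}\psi\|\geq2$.
The inequality is strict if $\nu_A\bar\psi\neq0$.
\end{lemma}

\begin{IEEEproof}
We have $T_P^{\pm1}=I+\kappa_\pm\Gamma_P$, where $\kappa_\pm=(\omega^{\pm1}-1)\theta/2$ has absolute value $\mu=2^{1/4}$.
Thus $T_p$ multiplies any norm by a factor between $\mu^{-1}$ and $\mu$.
Looking at the highest power of $\kappa_+$, we see that $\|T_p\psi\|=\mu$ if $\gamma_p\bar\psi\neq0$, and that $\|T_pT_{p'}\psi\|=\mu^2$ if $\nu_A\bar\psi\neq0$.

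In (a), (\ref{eq:car}) shows that $\gamma_p\bar\psi$ and $\gamma_r\bar\psi$ are not both zero.
The sum is therefore at least $\mu+\mu^{-1}>2$.

In (b), if $\nu_A\bar\psi\neq0$ or $\nu_B\bar\psi\neq0$, the sum is at least $\mu^2+\mu^{-2}>2$.
Suppose that both are zero.
If $\gamma_p\bar\psi=\gamma_{p'}\bar\psi=0$, then (\ref{eq:car}) and (\ref{eq:opp}) give $\nu_A\nu_B\bar\psi=\bar\psi\neq0$, a contradiction.
So one of the commuting gates $T_p$ and $T_{p'}$ raises the norm of $\psi$ to $\mu$, and hence $\|T_pT_{p'}\psi\|\geq1$.
By symmetry, $\|T_rT_{r'}\psi\|\geq1$.
\end{IEEEproof}

\subsection{Counting Planes}

There are $\Theta(16^q)$ planes.
The next two lemmas bound the number of planes that can escape the strict inequality in Lemma~\ref{lem:convex}(b).

\begin{lemma}
\label{lem:null}
Let $W\subseteq\F^{2^q}$ be a subspace of dimension $2^{q-c}$.
At most $2^{5c}4^q$ planes $A$ satisfy $\nu_AW=0$.
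\end{lemma}

\begin{IEEEproof}
Take a maximal family $A_1,\ldots,A_s$ of such planes whose sum is direct.
Choose a basis $p_1,\ldots,p_{2q}$ of $\F^{2q}$ in which $p_{2l-1}$ and $p_{2l}$ span $A_l$ for $l\leq s$.
By (\ref{eq:units}), the operators $\gamma_{X_j}$ and $\gamma_{Z_j}$ are the off-diagonal matrix units on the $j$th tensor factor, so they generate all matrices on $\F^{2^q}$.
Each of them is a linear combination of $I$ and the $\gamma_{p_j}$.
By (\ref{eq:car}), the ordered products of distinct $\gamma_{p_j}$ therefore span all matrices.
Their restrictions to $W$ span the space of linear maps $W\to\F^{2^q}$, which has dimension $2^{2q-c}$.

Suppose that a product contains both $\gamma_{p_{2l-1}}$ and $\gamma_{p_{2l}}$ for some $l\leq s$.
By (\ref{eq:car}), moving this pair to the right end changes the product only by shorter products, and the result vanishes on $W$.
By induction on length, the restrictions of the $3^s4^{q-s}$ products with no such pair already span.
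Hence $(4/3)^s\leq2^c$, which implies $2s\leq5c$.

By maximality, every plane with $\nu_AW=0$ contains a nonzero vector of $A_1+\cdots+A_s$.
There are at most $2^{5c}$ choices for this vector and $4^q$ choices for a second basis vector.
\end{IEEEproof}

\begin{lemma}
\label{lem:opposite}
A family of planes in which no two are opposite has at most $1176\,q^24^q$ members.
\end{lemma}

\begin{IEEEproof}
Suppose that the family has $m>1176\,q^24^q$ members.
The degree of a nonzero vector is the number of members that contain it, which is less than $4^q$.
Give each member a basis $(p,p')$ in which $p$ has the largest degree among its three nonzero vectors.
For some power of two $\Delta$, there are $m'\geq m/(2q)$ members with $\Delta\leq\deg p<2\Delta$.
Draw $(p,p')$ and $(r,r')$ independently and uniformly from these $m'$ members.

Each of $p$, $p'$, and $p+p'$ takes any given value with probability at most $2\Delta/m'$.
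Moreover, at most $3m/\Delta$ vectors have degree at least $\Delta$, and a plane is determined by two of its nonzero vectors.
Hence each of $p'$ and $p+p'$ takes any given value with probability at most $3m/(\Delta m')$.

The bias of a random bit $\chi$ is $|\mathbb E(-1)^\chi|$.
We use Lindsey's lemma \cite{CG}: if two independent vectors in $\F^\ell$ have point probabilities at most $\epsilon$ and $\epsilon'$, then a nondegenerate bilinear form in them has bias at most $\sqrt{2^\ell\epsilon\epsilon'}$.
Consider the bits
\begin{equation}
\chi_1=\ip p{r'},\quad \chi_2=\ip{p'}r,\quad \chi_3=\ip{p'}{r'}.
\end{equation}
These three bits and the sums $\chi_1+\chi_3=\ip{p+p'}{r'}$ and $\chi_2+\chi_3=\ip{p'}{r+r'}$ have bias at most
\begin{equation}
\sqrt{4^q\cdot\frac{2\Delta}{m'}\cdot\frac{3m}{\Delta m'}}
\leq\sqrt{\frac{24q^24^q}{m}}<\frac17.
\end{equation}
The sums $\chi_1+\chi_2$ and $\chi_1+\chi_2+\chi_3$ are nondegenerate forms in $(p,p'),(r,r')\in\F^{4q}$, so their bias is at most $4^q/m'<1/7$.

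All seven nonempty sums thus have bias less than $1/7$.
By Fourier inversion, $(\chi_1,\chi_2,\chi_3)=(1,1,0)$ has positive probability.
In that event (\ref{eq:opp}) holds, which is a contradiction.
\end{IEEEproof}

\subsection{Counting Walks}

Consider the $2^q\times2^{q-c}$ matrices $V$ over $K$ that have full column rank.
Let $[V]$ be the class of all matrices $\alpha CV$, where $C$ is a Clifford operator and $|\alpha|_2=1$.
These classes are the vertices of our graph.
The neighbors of $[V]$ are the classes $[T_pV]$ with $p\neq0$.
Loops are allowed, and repeated neighbors are counted once.

The neighbors do not depend on the representative $V$, because $CT_PC^\dagger=T_{CPC^\dagger}$.
Since $T_P^2$ is a Clifford gate and $T_{-P}T_P=\omega I$, the sign of $P$ does not matter, and adjacency is symmetric.
Every vertex has fewer than $4^q$ neighbors.

\begin{lemma}
\label{lem:spectral}
The adjacency matrix $G$ of any finite set $F$ of vertices has spectral radius at most
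\begin{equation}
\label{eq:lambda}
\lambda=C_0\,q^2\,2^{\,q+\min(5c,\,q)/2},
\end{equation}
where $C_0\geq1$ is an absolute constant.
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: a height function.}
Fix a representative $V$ of each vertex in $F$.
Gaussian elimination with a largest coordinate as each pivot gives a basis of its column space whose vectors have norm $1$ and linearly independent residues.
Let $W_V$ be the span of these residues, so that $\dim W_V=2^{q-c}$.
Write the basis vectors as $V\xi$, and let $\Xi$ be the finite set of all vectors $\xi$ obtained from all vertices in $F$.
For any matrix $V'$ of the same shape, define
\begin{equation}
\Phi(V')=\sum_{\xi\in\Xi}\|V'\xi\|.
\end{equation}
This depends only on the class of $V'$.
Rescaling each $V'\xi$ and summing Lemma~\ref{lem:convex}(a), we obtain, for every vertex $[V']$,
\begin{equation}
\label{eq:one}
\Phi(T_pV')+\Phi(T_rV')>2\Phi(V')\quad\text{if }\ip pr=1.
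\end{equation}
Call $p\neq0$ \emph{descending} at $V$ if $\Phi(T_pV)\leq\Phi(V)$.
By (\ref{eq:one}), the descending Pauli operators commute with each other, so there are fewer than $2^q$ of them.
For each fixed representative $V$, Lemma~\ref{lem:convex}(b) similarly gives
\begin{equation}
\label{eq:two}
\Phi(T_pT_{p'}V)+\Phi(T_rT_{r'}V)>2\Phi(V)
\end{equation}
whenever $(p,p')$ and $(r,r')$ span opposite planes $A$ and $B$ with $\nu_AW_V\neq0$.

\emph{Step 2: edges between two sets.}
Let $F_1,F_2\subseteq F$, and suppose that $F_1\times F_2$ contains $e>0$ adjacent pairs.
Put $d_j=e/|F_j|$, and assume $d_1\geq d_2$ by symmetry.
Regard $F_1$ and $F_2$ as the two sides of a bipartite graph.
Repeatedly delete any vertex on side $j$ whose degree is less than $d_j/2$.
Fewer than $e$ edges are deleted.
A nonempty graph therefore remains, in which all degrees on side $j$ are at least $d_j/2$.

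A remaining vertex of largest height has fewer than $2^q$ remaining neighbors.
Thus $d_2<2^{q+1}$, and
\begin{equation}
\label{eq:crude}
d_1d_2<2\cdot8^q.
\end{equation}

We next prove that
\begin{equation}
\label{eq:fine}
d_1d_2=O\big((q^2+2^{5c})4^q\big).
\end{equation}
This is immediate if $d_1\leq2^{q+2}$, so assume otherwise.
Let $V$ be the fixed representative of a remaining vertex of largest height on side $1$.
There are at least $d_1/2-2^q\geq d_1/4$ vectors $p$ such that $[T_pV]$ remains on side $2$ and $\Phi(T_pV)>\Phi(V)$.
For each of them, there are at least $d_2/2$ vectors $p'$ such that $[T_{p'}T_pV]$ remains on side $1$.
We obtain at least $d_1d_2/8$ pairs $(p,p')$ of nonzero vectors with
\begin{equation}
\label{eq:peak}
\Phi(T_{p'}T_pV)\leq\Phi(V)<\Phi(T_pV).
\end{equation}

Every such pair has $\ip p{p'}=0$.
Otherwise, (\ref{eq:one}) with $V'=T_pV$ and $r=p'$ would contradict (\ref{eq:peak}), because $[T_p^2V]=[V]$.
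Fewer than $4^q$ pairs have $p=p'$.
Each other pair spans a plane $A$, and a plane has six ordered bases.
By Lemma~\ref{lem:null}, at most $2^{5c}4^q$ of these planes satisfy $\nu_AW_V=0$.
By (\ref{eq:two}) and (\ref{eq:peak}), no two of the other planes are opposite, so Lemma~\ref{lem:opposite} applies to them.
Therefore
\begin{equation}
d_1d_2/8\leq4^q+6\,(2^{5c}+1176\,q^2)\,4^q,
\end{equation}
which proves (\ref{eq:fine}).
Since $e^2=d_1d_2|F_1||F_2|$, (\ref{eq:crude}) and (\ref{eq:fine}) give
\begin{equation}
\label{eq:edges}
e\leq\beta\sqrt{|F_1||F_2|},\qquad
\beta=O\big(q\,2^{\,q+\min(5c,\,q)/2}\big).
\end{equation}

\emph{Step 3: the spectral radius.}
We use a standard level-set argument, as in \cite{BL}.
The spectral radius equals $u^{\mathsf T}Gu$ for some nonnegative real unit vector $u$.
For $j\geq0$, let $\ell_j$ be the number of entries of $u$ in $(2^{-j-1},2^{-j}]$, and let $a_j=2^{-j}\sqrt{\ell_j}$.
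Then $\sum_ja_j^2\leq4$.
By (\ref{eq:edges}), adjacent pairs whose levels differ by at most $2q$ contribute at most
\begin{equation}
\beta\sum_{|j-j'|\leq2q}a_ja_{j'}\leq4\beta(4q+1).
\end{equation}
In any other adjacent pair, the smaller entry is at most $4^{-q}$ times the larger.
All degrees are less than $4^q$, so these pairs contribute at most $2$.
This proves (\ref{eq:lambda}).
\end{IEEEproof}

\begin{proposition}
\label{prop:lower}
For all $q$, $c$, and $t\geq0$, at most $2^{(n+1)w+1}\lambda^t$ tables satisfy $\tau(f)\leq t$.
\end{proposition}

\begin{IEEEproof}
Let $E$ be the matrix that appends $c$ qubits in the state $\ket0$.
A circuit $U$ for $f$ satisfies $UE=\alpha EU_f$ for a phase $\alpha\in K$.
Since $\alpha\alpha^*=1$, we have $|\alpha|_2=1$.
Clifford gates do not change a vertex, and a $T$ gate moves it to a neighbor.
A circuit with $s$ $T$ gates therefore gives a walk of length $s$ from $[E]$ to $[EU_f]$.
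Multiplying on the right by $U_g$ gives a walk of the same length from $[EU_g]$ to $[EU_{f\oplus g}]$, for every table $g$.

Suppose that $[EU_f]=[EU_{f'}]$.
Then $EU_{f\oplus f'}$ is proportional to $CE$ for a Clifford operator $C$.
Applying both to the uniform superposition of indices, with all other qubits zero, shows that $\sum_x\ket x\ket{f(x)\oplus f'(x)}\ket0$ is a stabilizer state up to a scalar.
The support of a stabilizer state is an affine subspace \cite{DD}, so $f\oplus f'$ is affine.
Thus at most $2^{(n+1)w}$ tables give the same vertex.

Let $\mathcal O$ be the set of all vertices $[EU_g]$, and let $m_s$ be the number of tables with $\tau(f)=s$.
We have shown that each vertex of $\mathcal O$ has walks of length $s$ to at least $m_s2^{-(n+1)w}$ vertices of $\mathcal O$.
Apply Lemma~\ref{lem:spectral} to the set of vertices within distance $s$ of $\mathcal O$.
If $\mathbf 1$ is the indicator vector of $\mathcal O$, then
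\begin{equation}
|\mathcal O|\,m_s2^{-(n+1)w}\leq\mathbf 1^{\mathsf T}G^s\mathbf 1\leq|\mathcal O|\,\lambda^s.
\end{equation}
Since $\lambda\geq2$, summing over $s\leq t$ completes the proof.
\end{IEEEproof}

\section{Results}
\label{sec:Results}

\subsection{Results for General Tables}

\begin{theorem}
\label{thm:main}
Let $q\to\infty$ and $q^2=o(Nw)$.

(a) If $c\geq2\log q$, then every table satisfies
\[
\tau(f)\leq(1+o(1))\,Nw/q.
\]

(b) If $c=o(q)$, then all but a fraction $2^{-q}$ of the tables satisfy
\[
\tau(f)\geq(1-o(1))\,Nw/q.
\]

(c) For any $c$, all but a fraction $2^{-q}$ of the tables satisfy $\tau(f)\geq(2/3-o(1))\,Nw/q$.
\end{theorem}

\begin{IEEEproof}
Part (a) is Proposition~\ref{prop:upper}.
Let $\mathcal T$ be any nonempty family of tables.
By Proposition~\ref{prop:lower}, all but a fraction $2^{-q}$ of its members satisfy
\begin{equation}
\label{eq:family}
\tau(f)\geq\frac{\log|\mathcal T|-(n+1)w-q-1}{q+\min(5c,q)/2+2\log q+\log C_0}.
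\end{equation}
The family of all tables has $\log|\mathcal T|=Nw$, and the other terms in the numerator are $O(q^2)=o(Nw)$.
This gives (b) and (c).
\end{IEEEproof}

\begin{table}
\centering
\caption{Leading $T$-count in units of $Nw/q$}
\label{tab:compare}
\begin{tabular}{|l|c|c|}
\hline
Workspace & Borrowed & Clean \\ \hline
SelectSwap \cite{Low,Berry} & $8$ & $4$ \\ \hline
Motlagh and Pocrnic \cite{MP} & $4(1+1/w)$ & $4(1+1/w)$ \\ \hline
Motlagh \cite{Motlagh} & $2(1+1/w)$ & $2(1+1/w)$ \\ \hline
S\"underhauf \cite{Sund} & -- & $1+4/w$ \\ \hline
Upper bound, Theorem~\ref{thm:main} & $\mathbf 1$ & $\mathbf 1$ \\ \hline\hline
Lower bound, Theorem~\ref{thm:main} & $\mathbf 1$ & $\mathbf{2/3}$ \\ \hline
Lower bound by counting \cite{Low} & $1/2$ & $1/2$ \\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:compare} compares Theorem~\ref{thm:main} with earlier results when the workspace accounts for almost all of the $q$ qubits.
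The earlier upper bounds are as listed in \cite[Table~I]{Sund}, where a Toffoli gate is counted as four $T$ gates with the help of measurements.
Our circuit needs no measurements.
Expanding each $T_P$ into elementary gates shows that it has $O(Nw)$ gates in total and depth $O((Nw/q)\log q)$.

\subsection{Results for Scenes}

Theorem~\ref{thm:main}(a) also applies when no outside qubits are borrowed, because the circuit uses its own index and output qubits as workspace.
Let $N\to\infty$ with $w=4\log b=o(N)$, and take $c=\lceil3\log(n+w)\rceil$ and $q=n+w+c$.
Then (\ref{eq:regime}) holds, and every scene can be encoded with at most
\begin{equation}
\label{eq:scene}
(1+o(1))\,N\,\frac{4\log b}{\log N+4\log b}
\end{equation}
$T$ gates.
This is asymptotically at most one $T$ gate per rectangle, with $O(\log\log(Nb))$ auxiliary qubits.
In the worst case, the SOP encoding of \cite{Lee} uses on the order of $Nw\log N$ $T$ gates and on the order of $N$ auxiliary qubits.

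The lower bound also holds for tables that describe valid scenes.
The grid contains at least $b^4/4$ rectangles, so there are at least $2^{N(w-2)}$ scenes.
By (\ref{eq:family}), the count (\ref{eq:scene}) is optimal for almost all scenes when $b\to\infty$.

In the single solution case of \cite{Lee}, a ray hits only one primitive, so we take the rectangles to be disjoint.
For $N\leq b^2$, divide the grid into $4^{\lceil n/2\rceil}$ equal square cells, and place the $N$ rectangles in distinct cells.
Each cell contains at least $2^{w-2n-4}$ rectangles, and there are at least $N!\geq2^{N(n-2)}$ ways to assign cells to indices.
This gives at least $2^{N(w-n-6)}$ scenes.
By (\ref{eq:family}), the count (\ref{eq:scene}) is optimal for almost all scenes of disjoint rectangles when $\log N=o(\log b)$.

\section{Conclusion}

In this paper, we determined the leading constant of the $T$-count for encoding object information with borrowed workspace.
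A selector built from quarter turns gives $(1+o(1))Nw/q$ $T$ gates for every table, and a $2$-adic bound on returning walks shows that almost every table needs this many.

The results are asymptotic, and we make no claim for scenes as small as those tested in \cite{Lee}.
The lower bound concerns exact, measurement-free circuits that implement (\ref{eq:oracle}) for every value of the output register.
Whether measurements can lower the constant remains open.
When a constant fraction of the qubits is clean, the constant lies between $2/3$ and $1$, and its exact value is also open.

\end{document}
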